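\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal Isoperimetric Bounds]{Optimal Isoperimetric Bounds\\ for Extrinsic Balls\\ with Curvatures bounded from below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
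We find the optimal upper bound for the isoperimetric quotient of an extrinsic ball, given lower bounds on the radial curvature of the ambient space and on the radial mean curvature and radial tangency of the submanifold. The bound is obtained from a nonlinear first order differential equation. It requires neither the \emph{balance condition} of Markvorsen and Palmer nor a pole. An intermediate Ricci curvature bound suffices, and the tangency may vanish inside the ball. Under mild conditions on the bounding functions, we show that the bound is the exact supremum in every codimension at least two, and for hypersurfaces of dimension at least three. When the mean curvature bound is zero, the supremum is approached by \emph{minimal} submanifolds. It follows that the balance condition is necessary as well as sufficient for the inequality of Markvorsen and Palmer. We also obtain the corresponding lower bound on the mean exit time.
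\end{abstract}

\maketitle

\section{Introduction}

Let $P^m$ be a submanifold of a Riemannian manifold $N^n$, and let $r$ be the distance in $N$ from a point $p$. The \emph{extrinsic ball} of radius $R$ is $D_R=\{x\in P: r(x)<R\}$. Its isoperimetric quotient $\Vol(\partial D_R)/\Vol(D_R)$ is closely tied to the time that Brownian motion in $P$ needs to leave it. Markvorsen and Palmer \cite[Theorem 7.1]{MP} bounded this quotient from above in terms of three functions of $r$. These functions control the ambient curvature, the mean curvature of $P$, and the angle between $P$ and the geodesics from $p$. Their theorem leaves two questions.

\subsection{On the hypotheses}
The three functions are required to satisfy a balance condition. It always fails for minimal submanifolds compared with a round sphere, and the tangency assumption forces $D_R$ to be a topological ball. Which inequality holds without these restrictions? We answer this in Theorem \ref{thmMain}, for all bounding functions, in ambient spaces that need not have a pole.

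\subsection{On the size of the bound}
The bound in \cite{MP} is the quotient of a ball in an auxiliary model space. That model is not presented as a submanifold satisfying the hypotheses, so it does not show that the bound is sharp. How large can the quotient really be? Theorem \ref{thmOpt} shows that our bound is the supremum. In particular, the bound of \cite{MP} is sharp in the balanced case and false otherwise.

\subsection{Outline of the paper}
Section \ref{secGlimpse} states the results in the setting of \cite{MP}, and Section \ref{secPrev} recalls earlier work. The comparison function and the geometric setting are introduced in Sections \ref{secFunction} and \ref{secConst}. The inequality is proved in Section \ref{secMain} and made explicit in Section \ref{secConseq}. Section \ref{secOpt} contains the examples that prove optimality, and Section \ref{secExit} treats the mean exit time.

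\section{A first Glimpse of the Main Results}\label{secGlimpse}

Throughout, $2\le m\le n$, and the \emph{data} are three functions on $[0,R]$:
\begin{itemize}
\item a smooth function $w$ with $w(0)=0$, $w'(0)=1$ and $w>0$ on $(0,R]$;
\item a smooth function $h$;
\item a Lipschitz function $g$ with $0\le g\le1$.
\end{itemize}
We put
\[
\eta=w'/w,\qquad a=m(w'-hw).
\]
Let $H$ be the mean curvature vector of $P$, that is, $1/m$ times the trace of the second fundamental form. Where $r$ is smooth, the \emph{radial mean curvature} and the \emph{radial tangency} are
\[
\CC=-\langle H,\nabla^Nr\rangle,\qquad \T=\Vert\nabla^Pr\Vert .
\]

\begin{theoremA}[A special case of Theorem \ref{thmMain}]\label{thmA}
Let $p$ be a pole of $N$ and let $P$ be properly immersed. Suppose that, for $r\le R$, the radial sectional curvatures of $N$ are at least $-w''/w$, that $\CC\ge h(r)$, and that $\T\ge g(r)>0$. Let $y$ be the unique bounded solution on $(0,R]$ of
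\begin{equation}\label{eqODE}
w\,y'=\begin{cases}1-ay&\text{where } ay\le1,\\ (1-ay)/g^2&\text{where } ay\ge1.\end{cases}
\end{equation}
Then
\begin{equation}\label{eqBound}
\frac{\Vol(\partial D_R)}{\Vol(D_R)}\le\frac{1}{g(R)\,w(R)\,y(R)} .
\end{equation}
\end{theoremA}

\begin{theoremA}[A special case of Theorem \ref{thmOpt}]
Suppose that $w$ defines a smooth model space, that $0<g<1$ on $(0,R]$ with $g(0)>0$, and that $h\le0$ near $0$. For each $n\ge m+2$, the right hand side of \eqref{eqBound} is the supremum of the left hand side over all $N^n$ and $P^m\ni p$ as in Theorem \ref{thmA}. If $h=0$, it is already the supremum over minimal extrinsic balls.
\end{theoremA}

The sign condition on $h$ is close to necessary. If $p\in P$, then $\nabla^Nr$ becomes tangent to $P$ as we approach $p$. Hence $\CC\to0$, which forces $h(0)\le0$.

\section{Previous Results}\label{secPrev}

For smooth $g>0$ with $g(0)=1$, Markvorsen and Palmer take a positive solution $\Lambda$ of $(\Lambda wg)'=a\Lambda/g$. From it they build a model space whose balls have the ratio of volume to boundary volume
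\[
q(r)=\frac1{\Lambda(r)}\int_0^r\frac{\Lambda}{g}\,dt .
\]

\begin{theorem}[{\cite[Theorem 7.1]{MP}}]\label{thmMP}
In the setting of Theorem \ref{thmA}, let $p\in P$ and assume the balance condition
\begin{equation}\label{eqBal}
m\,q\,(\eta-h)\ge g\quad\text{on }(0,R].
\end{equation}
Then $\Vol(\partial D_R)/\Vol(D_R)\le1/q(R)$.
\end{theorem}

Hurtado, Markvorsen and Palmer developed this method for torsional rigidity, exit time moments and the first eigenvalue \cite{HMP1,HMP2,HMP3}. Hurtado, Palmer and Rosales extended it to weighted manifolds \cite[Theorem 5.5]{HPR}. These works retain a pole and a balance condition. For minimal submanifolds and constant curvature bounds, the comparison of exit times goes back to Markvorsen \cite{Ma}.

As in these papers, we transplant a radial function to $P$. The underlying divergence inequality is of Jellett--Minkowski type; see Gimeno \cite{G}. The change is that we minimize over all admissible values of the tangency, in the manner of Pucci's extremal operators \cite{Pu}. Comparison under intermediate Ricci curvature goes back to Wu \cite{Wu} and Shen \cite{Sh}; see \cite{KLR} for recent Sobolev-type inequalities on submanifolds under such bounds. Our examples use the reduction to an orbit space of Hsiang and Lawson \cite{HL}, and one family uses spirals of the kind introduced by Nash \cite{Na}.

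\section{The Comparison Function}\label{secFunction}

\subsection{Tangency profiles}
A \emph{profile} is a measurable function $\tau:[0,R]\to(0,1]$ with $\inf\tau>0$. Let $F_\tau$ be a positive solution on $(0,R]$ of $F'=aF/(w\tau^2)$, and set
\begin{equation}\label{eqYtau}
y_\tau(r)=\frac1{F_\tau(r)}\int_0^r\frac{F_\tau}{w\tau^2}\,dt .
\end{equation}
We have $a/w\ge m/r-\mathrm{const}$ and $\tau\le1$. Therefore
\begin{equation}\label{eqDecay}
F_\tau(t)/F_\tau(r)\le C\,(t/r)^m\qquad(0<t\le r\le R),
\end{equation}
where $C$ depends only on $m$, $R$, $\inf\tau$ and bounds for $|h|$ and $|\eta-1/r|$. Thus $y_\tau$ is bounded, and
\begin{equation}\label{eqMean}
F_\tau(r)=\int_0^ra\,\frac{F_\tau}{w\tau^2}\,dt .
\end{equation}
In other words, $1/y_\tau(r)$ is a weighted mean of $a$ over $[0,r]$. In particular $y_\tau\ge1/\max a>0$, and $ay_\tau\to1$ as $r\to0$.

\begin{remark}\label{remCont}
By \eqref{eqDecay} and dominated convergence, $y_\tau(r)$ is continuous under the following convergence of $(w,h,\tau)$. The functions $\tau_j$ and $h_j$ converge in measure, with $1/\tau_j$ and $h_j$ uniformly bounded, while $w_j/w\to1$ and $\eta_j-\eta\to0$ uniformly.
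\end{remark}

\begin{definition}
The \emph{comparison function} of the data is
\[
y(r)=\inf\{\,y_\tau(r):\ \tau\text{ is a profile with }\tau\ge g\,\}.
\]
\end{definition}

In the notation of Section \ref{secPrev} we may take $F_g=\Lambda wg$. Hence $q=gwy_g$, and the balance condition \eqref{eqBal} says that $ay_g\ge1$.

\begin{proposition}\label{propODE}
If $g>0$ on $[0,R]$, then $y$ is the unique bounded solution of \eqref{eqODE} on $(0,R]$. Moreover $y=y_{\tau_*}$, where $\tau_*=1$ on $\{ay\le1\}$ and $\tau_*=g$ on $\{ay>1\}$.
\end{proposition}

\begin{proof}
The right hand side of \eqref{eqODE} is the minimum of $(1-ay)/\tau^2$ over $g\le\tau\le1$. It is Lipschitz in $y$, so solutions $z$ on $[\delta,R]$ exist for every initial value. For any profile $\tau\ge g$ we get $(F_\tau z)'\le F_\tau/(w\tau^2)$, and so
\[
z(r)\le y_\tau(r)+\frac{F_\tau(\delta)}{F_\tau(r)}\bigl(z(\delta)-y_\tau(\delta)\bigr).
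\]
Equality holds if, on $[\delta,R]$, $\tau=1$ where $az\le1$ and $\tau=g$ elsewhere. By \eqref{eqDecay},
\[
|z(r)-y(r)|\le C'(\delta/r)^m\bigl(|z(\delta)|+1\bigr).
\]
Taking $z(\delta)=0$ and $\delta\to0$ exhibits $y$ as a locally uniform limit of solutions, so $y$ is a solution. The same estimate shows that every bounded solution equals $y$. The equality case with $z=y$ gives $y=y_{\tau_*}$.
\end{proof}

\subsection{Vanishing tangency}
For general $g$ and $0<\eps<1$, let $y^\eps$ be the comparison function for $g_\eps=\max(g,\eps)$. By definition, $y^\eps$ decreases to $y$ as $\eps\downarrow0$.

\begin{lemma}\label{lemSub}
There is a constant $K$, independent of $\eps$, such that for $0<r\le R$ and $g(r)\le T\le1$,
\begin{equation}\label{eqSub}
w\,(y^\eps)'\,T^2+a\,y^\eps\le1+K\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $M\ge1$ bound $w$, $|a|$, $|a'|$, the Lipschitz constant of $g$, and the function $y_1$ belonging to $\tau\equiv1$. Then $0<y^\eps\le y_1\le M$. Put $d=ay^\eps-1$ and $K=3M^6$. We claim that $d<Kg_\eps$.

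This holds near $r=0$. At a first point of equality we have $d>0$, hence $a\ge1/M$, and
\[
-KM\le d'=a'y^\eps-\frac{a\,d}{w\,g_\eps^2}\le M^2-\frac{K}{M^2g_\eps}.
\]
This gives $g_\eps\ge1/(2M^4)$. Then $d=Kg_\eps>M^2$, which is impossible. The claim follows.

Where $d\le0$, the left side of \eqref{eqSub} is $1+d(1-T^2)\le1$. Where $d>0$, it is $1+d(1-T^2/g_\eps^2)$. This is at most $1$ if $g\ge\eps$, and at most $1+K\eps$ if $g<\eps$.
\end{proof}

\section{The Comparison Constellation}\label{secConst}

Let $N^n$ be complete and connected, and let $p\in N$ be any point. Let $P^m$ be an immersed submanifold without boundary such that $\{x\in P:r(x)\le R\}$ is compact and $D_R\ne\emptyset$. We do not assume that $p\in P$. The Lipschitz function $r|_P$ has a gradient almost everywhere, and $\T$ denotes its length.

\begin{definition}\label{defConst}
The pair $\{N,P\}$ is a \emph{$(w,g,h)$-constellation} on $[0,R]$ if, for almost every $x\in D_R$, there is a unit speed minimizing geodesic $\gamma$ from $p$ to $x$ with the following properties.
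\begin{enumerate}[(a)]
\item For $0<t\le r(x)$ and all orthonormal $E_1,\dots,E_{m-1}\perp\gamma'(t)$,
\[
\sum_{i=1}^{m-1}\operatorname{sec}_N(\gamma'(t),E_i)\ge-(m-1)\frac{w''(t)}{w(t)} .
\]
\item $-\langle H(x),\gamma'(r(x))\rangle\ge h(r(x))$.
\item $\T(x)\ge g(r(x))$.
\end{enumerate}
\end{definition}

Condition (a) follows from a lower bound on the radial sectional curvatures. For $m=n$ it is a bound on the radial Ricci curvature. Condition (c) is empty when $g=0$.

\begin{lemma}\label{lemDiv}
In a constellation, $X=w(r)\nabla^Pr$ satisfies $\Div X\le a(r)$ in the sense of distributions on $\{0<r<R\}\subset P$.
\end{lemma}

\begin{proof}
The distance from $p$ is locally semiconcave on $N\setminus\{p\}$ \cite{MM}, and hence so is $r|_P$ on $\{r>0\}$. A semiconcave function has a second order Taylor expansion almost everywhere. Its distributional Hessian is the sum of the pointwise Hessian and a nonpositive singular measure \cite[\S\S6.3--6.4]{EG}. It therefore suffices to prove the inequality at a point $x$ where the expansion exists and (a), (b) hold.

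Write $r=r(x)$. Choose an orthonormal basis $e_1,\dots,e_m$ of $T_xP$ with $e_1,\dots,e_{m-1}\perp\gamma'(r)$. Let $E_i$ be the parallel field along $\gamma$ that ends at the component of $e_i$ normal to $\gamma$. Vary $\gamma$ with variation field
\[
\frac{w(t)}{w(r)}E_i+\frac tr\langle e_i,\gamma'(r)\rangle\gamma',
\]
keeping $p$ fixed and moving the endpoint along the geodesic of $P$ in direction $e_i$. The length of each curve bounds the distance of its endpoint from above, with equality for $\gamma$.

The first variation shows that $\nabla^Pr$ is the tangential part of $\gamma'(r)$. So the $E_i$ are orthogonal, with $|E_i|=1$ for $i<m$ and $|E_m|^2=1-\T^2$. The second variation gives
\[
\Delta^Pr\le\frac1{w(r)^2}\int_0^r\Bigl((m-\T^2)w'^2-w^2S\Bigr)dt+m\langle H,\gamma'(r)\rangle ,
\]
where $S=\sum_{i=1}^m\langle \mathrm R(E_i,\gamma')\gamma',E_i\rangle$.

If $\T<1$, then $S=\T^2S_{m-1}+(1-\T^2)S_m$, where $S_j$ is a sum of $j$ sectional curvatures as in (a). Averaging (a) over the subfamilies of size $m-1$ gives $S_m\ge-mw''/w$. If $\T=1$, then $S=S_{m-1}$. In both cases $S\ge-(m-\T^2)w''/w$. Hence
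\[
\Delta^Pr\le(m-\T^2)\eta-mh ,
\]
and $\Div X=w'\T^2+w\Delta^Pr\le a$.
\end{proof}

\section{Main Isoperimetric Results}\label{secMain}

By $\Vol(\partial D_R)$ we mean the perimeter of $D_R$ in $P$. It is the usual volume of the boundary when $r$ is smooth near $\{r=R\}$ and $R$ is a regular value. The \emph{boundary tangency} is
\[
\T_R=\lim_{\sigma\downarrow0}\ \operatorname*{ess\,inf}_{R-\sigma<r<R}\T\ \ge\ g(R),
\]
with $\T_R=1$ if these shells are eventually empty. If $p$ is a pole, $\T_R$ is at least the minimum of $\T$ on $\{r=R\}$.

\begin{theorem}\label{thmMain}
Every $(w,g,h)$-constellation on $[0,R]$ satisfies
\begin{equation}\label{eqMain}
\T_R\,\frac{\Vol(\partial D_R)}{\Vol(D_R)}\le\frac1{w(R)\,y(R)}\le\frac{\max_{[0,R]}a}{w(R)} .
\end{equation}
In particular, \eqref{eqBound} holds whenever $g(R)>0$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eqKey}
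-\int_Py^\eps(r)\langle X,\nabla\varphi\rangle\le(1+K\eps)\int_P\varphi
\end{equation}
for every Lipschitz function $\varphi\ge0$ that vanishes outside $D_R$. Replacing $\varphi$ by $(\varphi-c)_+$ and letting $c\downarrow0$, we may assume that $\varphi$ has compact support in $D_R$.

Let $\chi(r)$ increase linearly from $0$ to $1$ on $[\delta,2\delta]$ and be constant on either side. Testing Lemma \ref{lemDiv} with $\chi y^\eps\varphi$ gives
\[
-\int\chi y^\eps\langle X,\nabla\varphi\rangle\le\int\chi\varphi\bigl(w(y^\eps)'\T^2+ay^\eps\bigr)+\int\chi'w\,y^\eps\varphi\,\T^2 .
\]
Since $\chi'w$ is bounded independently of $\delta$, the last integral is at most a constant times $\Vol\{\delta<r<2\delta\}$, which tends to $0$. Now \eqref{eqKey} follows from Lemma \ref{lemSub} and condition (c).

Apply \eqref{eqKey} to $\varphi_\sigma=\min\{1,(R-r)_+/\sigma\}$. We obtain
\[
\frac1\sigma\int_{\{R-\sigma<r<R\}}w\,y^\eps\,\T^2\le(1+K\eps)\Vol(D_R).
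\]
As $\sigma\to0$, the functions $\varphi_\sigma$ converge in $L^1$ to the indicator function of $D_R$. Lower semicontinuity of the total variation gives
\[
\Vol(\partial D_R)\le\liminf_{\sigma\to0}\frac1\sigma\int_{\{R-\sigma<r<R\}}\T .
\]
Thus $\T_R\,w(R)y^\eps(R)\Vol(\partial D_R)\le(1+K\eps)\Vol(D_R)$, and we let $\eps\to0$. The second inequality in \eqref{eqMain} comes from \eqref{eqMean}.
\end{proof}

\begin{remark}
The proof applies unchanged to a smooth density $e^\phi$, as in \cite{HPR}. All volumes are then weighted, and $\frac1m\langle\nabla^P\phi,\nabla^Pr\rangle$ is subtracted from the left side of (b).
\end{remark}

\section{Consequences}\label{secConseq}

\begin{proposition}\label{propForms}
The comparison function has the following properties.
\begin{enumerate}[(1)]
\item Let $g>0$. If $ay_g\ge1$ on $(0,R]$, then $y=y_g$. If this fails and $g<1$ on $(0,R]$, then $y(R)<y_g(R)$.
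\item If $a$ is nonincreasing, then $ay_1\le1$ and $y=y_1$, whatever $g$ is.
\item If $g=0$, then, with $F_1(r)=w(r)^m\exp(-m\int_0^rh)$,
\[
y(r)=\frac1{F_1(r)}\ \inf_{0<t\le r,\ a(t)>0}\left(\frac{F_1(t)}{a(t)}+\int_t^r\frac{F_1}{w}\right).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $ay_g\ge1$, then $y_g$ is a bounded solution of \eqref{eqODE}, so $y=y_g$. In general, \eqref{eqODE} gives
\[
\bigl(F_g(y_g-y)\bigr)'=(g^{-2}-1)(1-ay)_+F_g/w .
\]
So if $g<1$ and $y(R)=y_g(R)$, then $ay\ge1$ and $y=y_g$ throughout.

(2) By \eqref{eqMean}, $ay_1\le1$. Hence $y_1$ solves \eqref{eqODE} for every $g_\eps$.

(3) Call the right hand side $z(r)$. The proof of Lemma \ref{lemSub} gives $ay^\eps\le1+K\eps$, and \eqref{eqODE} gives $(F_1y^\eps)'\le F_1/w$. Integrating from $t$ to $r$ and letting $\eps\to0$ yields $y\le z$. Conversely, let $t$ be the last point of $(0,r]$ at which $ay^\eps\ge1$, or $t=0$ if there is none. On $(t,r)$ we have $(F_1y^\eps)'=F_1/w$, and so $y^\eps(r)\ge z(r)$.
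\end{proof}

By (1), Theorem \ref{thmMain} contains Theorem \ref{thmMP}. By (3), there is an explicit bound that uses the tangency only at the boundary. Part (2) covers the following case, in which \eqref{eqBal} fails at every radius, since $a=m\cos r$ is strictly decreasing.

\begin{corollary}
Let $P^m$ be a properly immersed minimal submanifold of a complete manifold with sectional curvatures at least $1$, or only satisfying (a) with $w=\sin$. Then every nonempty extrinsic ball of radius $R<\pi$ satisfies
\[
\T_R\,\frac{\Vol(\partial D_R)}{\Vol(D_R)}\le\frac{\sin^{m-1}R}{\int_0^R\sin^{m-1}t\,dt}.
\]
\end{corollary}

In the intrinsic case $P=N$ we may take $g=1$ and $h=0$. Then \eqref{eqMain} is the Bishop--Gromov bound for the isoperimetric quotient of geodesic balls.

\section{Benchmarking: Optimality of the Bound}\label{secOpt}

In this section the even order derivatives of $w$ vanish at $0$, so that the model space $M^n_w$, with metric $dr^2+w^2\,(\text{round metric})$, is smooth.

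\begin{theorem}\label{thmOpt}
Suppose that $g<1$ on $(0,R]$, $g(R)>0$, and $h\le0$ near $0$. Then
\[
\sup\frac{\Vol(\partial D_R)}{\Vol(D_R)}=\frac1{g(R)\,w(R)\,y(R)} .
\]
The supremum may be taken over the $(w,g,h)$-constellations in which $p$ is a pole, $P$ is a properly embedded $\R^m$ through $p$, and any one of the following holds.
\begin{enumerate}[(i)]
\item The dimension $n\ge m+2$ is given, and the radial sectional curvatures are at least $-w''/w$ on $\{r\le R\}\subset N$.
\item $n=m+1$, $m\ge3$, and (a) holds along all radial geodesics up to radius $R$.
\item $n=m+1$, the curvature bound is as in (i), and $a$ is nonincreasing.
\item $N=M_w^{3m+2}$, and $h\le0$ on $[0,R]$.
\end{enumerate}
If $h=0$, then in cases (i)--(iii) we may also require $D_R$ to be minimal.
\end{theorem}

Together with Proposition \ref{propForms}(1), this settles the role of the balance condition.

\begin{corollary}
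For data as in Theorems \ref{thmMP} and \ref{thmOpt}, the inequality $\Vol(\partial D_R)/\Vol(D_R)\le1/q(R)$ holds for all submanifolds in the setting of Theorem \ref{thmA} if and only if \eqref{eqBal} holds. In that case it is sharp.
\end{corollary}

We make three reductions for the proof of Theorem \ref{thmOpt}. By Theorem \ref{thmMain}, only examples are needed. A constellation for $g_\eps$ is also one for $g$, and $y^\eps\to y$, so we may assume that $g>0$; the profile $\tau_*$ is then given by Proposition \ref{propODE}. Finally, we construct the examples only for $r\le R$. They are extended to $[0,\infty)$ by extending the defining functions, and no inequality is required there.

\subsection{Rotational submanifolds of cones}
Let $\mathsf s$ be the round metric on $S^{m-1}$.

\begin{lemma}\label{lemCone}
Let the ambient metric be $dr^2+v(r)^2\mathsf g$, with $\mathsf g$ independent of $r$. Let the induced metric on $P$ be $\tau(r)^{-2}dr^2+b(r)^2\mathsf s$ for $0<r\le R$. Then $\T=\tau$, and $F=v\tau b^{m-1}$ satisfies
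\[
F'=\frac{m(v'-v\,\CC)}{v\tau^2}F,\qquad
\frac{\Vol(D_R)}{\Vol(\partial D_R)}=\frac{v(R)\tau(R)}{F(R)}\int_0^R\frac{F}{v\tau^2}\,dr .
\]
\end{lemma}

\begin{proof}
The ambient field $v\partial_r$ has covariant derivative $v'\,\mathrm{Id}$. Hence $\Div(v\nabla^Pr)=m(v'-v\,\CC)$. Computed in the induced metric, this divergence is $v\tau^2F'/F$. The formula for the volumes is immediate.
\end{proof}

We therefore want $\tau$ close to $\tau_*$ in measure, $\tau(R)$ close to $g(R)$, and $\CC$ close to $h$. This prescribes both $\tau$ and $b$. We first build a cone containing such a submanifold, and then smooth its tip.

\subsection{Smoothing the tip}
Let $k=n-m$, let $Q$ be the closed unit ball in $\R^k$, and put $\rho(Z)=\sqrt{1-|Z|^2}$. Write the points of $S^{n-1}$ as $(\rho(Z)x,Z)$ with $x\in S^{m-1}$ and $Z\in Q$. The round metric is then $\mathsf q+\rho^2\mathsf s$, where $\mathsf q$ is the hemisphere metric on $Q$. We consider metrics
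\begin{equation}\label{eqMetric}
dr^2+A(r,Z)^2\,\mathsf q+B(r,Z)^2\rho(Z)^2\,\mathsf s .
\end{equation}
Here $A$ and $B$ are smooth and positive for $r>0$. Near $r=0$ both equal the warping function of a smooth model, and near $\partial Q$ both equal one function of $r$. Such a metric is smooth on $\R^n$, the origin is a pole, and $r$ is the distance from it. The operator $\mathrm R(\cdot,\partial_r)\partial_r$ on $\partial_r^\perp$ has the eigenvalues $-A_{rr}/A$ and $-B_{rr}/B$, with multiplicities $k$ and $m-1$.

Fix a smooth function $\mu:Q\to[0,1]$ that equals $1$ for $|Z|\le3/4$ and vanishes near $\partial Q$.

\begin{lemma}\label{lemSmooth}
Let $v$ be the warping function of a smooth model on $[0,R]$. Let either $\lambda=1$, or $k=1$, $m\ge3$ and $\lambda\ge1$. Let $\xi:Q\to(0,1]$ be smooth, with $\xi=1$ near $\partial Q$ and $d\xi(0)=0$. Then there are a constant $c>0$ and metrics \eqref{eqMetric}, depending on $\delta>0$, with these properties.
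\begin{enumerate}[(1)]
\item If $\lambda=1$, the radial sectional curvatures are at least $-v''/v$. In all cases (a) holds with $v$ in place of $w$.
\item $B\le v$, and $d_ZB=0$ at $Z=0$.
\item As $\delta\to0$, $B\to cv\xi$ on $(0,R]\times Q$ and $A\to\lambda v$ on $(0,R]\times\{|Z|\le3/4\}$, in $C^\infty$ on compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=\int_r^Rv^{-2}$, which tends to $\infty$ as $r\to0$, and let dots denote $t$-derivatives. For a positive function $u(t)$ we have
\begin{equation}\label{eqSturm}
\frac{(vu)''}{vu}=\frac{v''}{v}+\frac{\ddot u}{v^4u}.
\end{equation}

Let $\kappa(t)$ be smooth, with compact support in $(0,\infty)$ and $0\le\kappa\le1/(4t^2)$. Solve $\ddot\alpha=\kappa\alpha$ and $\ddot\beta=-\kappa\beta$ with $\alpha=\beta=1$ for large $t$. Then $\alpha\ge1$ and $\alpha(0)\ge1+\int t\kappa\,dt$. The integral can be arbitrarily large, so after scaling $\kappa$ down we can arrange $\alpha(0)=\lambda$. If $\lambda=1$, we take $\kappa=0$.

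As long as $\beta$ is positive, it is concave and nondecreasing. The function $z=t\dot\beta/\beta$ vanishes for large $t$ and satisfies
\[
-t\dot z=\kappa t^2-z+z^2\le(z-\tfrac12)^2 .
\]
Hence $0\le z<1/2$ as $t$ decreases, and $\beta>0$ for all $t>0$. Near $t=0$ the function $\beta$ is affine, so $c=\beta(0)=\beta(t)-t\dot\beta(t)>0$. Thus $c\le\beta\le1$.

Set
\[
v_\delta=v\,\beta(\delta t),\qquad A=v\,\bigl(\mu\,\alpha(\delta t)+(1-\mu)\beta(\delta t)\bigr).
\]
With $\kappa_\delta=\delta^2\kappa(\delta t)/v^4\ge0$, formula \eqref{eqSturm} gives
\[
v_\delta''/v_\delta=v''/v-\kappa_\delta,\qquad A_{rr}/A\le v''/v+\kappa_\delta .
\]

Next let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define
\[
\Omega(r)=\frac{\int_0^r\chi(s/\delta)\,v_\delta^{-2}\,ds}{\int_0^R\chi(s/\delta)\,v_\delta^{-2}\,ds},\qquad
B=v_\delta\bigl(1-(1-\xi)\Omega\bigr).
\]
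Since $(v_\delta^2\Omega')'\ge0$, we have $B_{rr}/B\le v_\delta''/v_\delta$. Also $A=B=v$ near $r=0$, and $A=B=v_\delta$ near $\partial Q$.

If $\lambda=1$, then $\kappa_\delta=0$ and (1) follows. If $k=1$ and $m\ge3$, the sum of any $m-1$ eigenvalues of the radial curvature operator is at least $-(m-1)v''/v+(m-3)\kappa_\delta$, which gives (1) again. Property (2) is clear. As $\delta\to0$, the denominator of $\Omega$ tends to $\infty$, so $\Omega\to1$ in $C^\infty$ on compact subsets of $(0,R]$. This gives (3).
\end{proof}

\subsection{The mean curvature of a rotated curve}
A smooth curve $Z(r)$ in the interior of $Q$ defines the submanifold $P_Z=\{(r,x,Z(r))\}$. In the metric \eqref{eqMetric} its induced metric is $\T^{-2}dr^2+b^2\mathsf s$, where
\[
b=B\rho,\qquad\T^{-2}=1+A^2|Z'|_{\mathsf q}^2 .
\]
Its volume is a constant times $\int L\,dr$, with $L(r,Z,Z')=b^{m-1}/\T$. Consider the Euler--Lagrange covector
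\[
\EE=\bigl(L_Z-(L_{Z'})'\bigr)/L .
\]
The first variation formula says that $\EE(\zeta)=-m\langle H,\zeta\rangle$ for $\zeta\in T_ZQ$. Since $H$ is orthogonal to $\partial_r+Z'$, we conclude that
\begin{equation}\label{eqCE}
m\,\CC=-\EE(Z'),\qquad\text{and}\qquad H=0\iff\EE=0 .
\end{equation}

Differentiating $L$ gives two rules.
\begin{enumerate}[(R1)]
\item Multiplying $b$ by $f(Z)$ adds $(m-1)\Pi(d\log f)$ to $\EE$. Here $\Pi(\omega)=\omega-\T^2A^2\omega(Z')Z'^\flat$, where $\flat$ refers to $\mathsf q$. The map $\Pi$ is invertible, since its eigenvalues are $1$ and $\T^2$.
\item Multiplying $b$ by $e^{u(r,Z)}$, where $u=0$ along the curve, adds $(m-1)d_Zu$ to $\EE$. It does not change the induced metric.
\end{enumerate}

\subsection{Proof of Theorem \ref{thmOpt} in cases (i)--(iii)}
The parameters are chosen in the order in which they appear.

\smallskip
\emph{Step 1: the data.} Take $r_0>0$ small, with $h\le0$ on $[0,4r_0]$. Multiply $h$ by a cutoff to obtain $\tilde h\ge h$ that vanishes on $[0,3r_0]$ and equals $h$ on $[4r_0,R]$. For small $\theta>0$, let $v$ solve
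\[
v''=(w''/w-\theta)v,\qquad v(0)=0,\quad v'(0)=1 .
\]
Then $v$ defines a smooth model. As $\theta\to0$, we have $v/w\to1$ and $v'/v-\eta\to0$ uniformly.

Choose $\lambda$ and an embedded arc $\Gamma(s)$ in $\{|Z|\le1/2\}$, parametrized by $\mathsf q$-length, with $\Gamma(0)=0$. In cases (i) and (ii) we require
\[
\lambda\cdot\operatorname{length}(\Gamma)>\int_{r_0}^R\frac{\sqrt{g^{-2}-1}}{v}\,dr .
\]
In case (i), take $\lambda=1$ and a long spiral. In case (ii), take a segment and a large $\lambda$. In case (iii), take a segment and $\lambda=1$.

\smallskip
\emph{Step 2: the curve.} Put $Z(r)=\Gamma(s(r))$, where $s(r)$ and $\tau(r)$ are related by
\[
\tau^{-2}=1+\lambda^2v^2s'^2 .
\]
On $[0,3r_0]$ let $s=\eps s_0$. Here $s_0$ is a fixed smooth function that vanishes on $[0,r_0]$ and has $s_0'>0$ on $(r_0,3r_0]$. For small $\eps$ we have $\tau>g$ on $[r_0,3r_0]$.

Continue $\tau$ smoothly to $[3r_0,R]$ with $g<\tau<1$. Choose it close to $\tau_*$ in measure on this interval, with $\tau(R)$ close to $g(R)$, and take $s'>0$. In cases (i) and (ii) the arc $\Gamma$ is long enough by Step 1. In case (iii) we have $\tau_*=1$ by Proposition \ref{propForms}(2), so $s(R)$ can be made as small as needed.

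\smallskip
\emph{Step 3: the cone.} Let $\EE_0$ be the covector of this curve for $A=\lambda v$ and $b=v$. It vanishes on $[0,r_0]$ and is $O(\eps)$ in $C^2([r_0,3r_0])$. The target covector is
\[
\EE_*=-m\,\tilde h\,Z'^\flat/|Z'|_{\mathsf q}^2 ,
\]
understood as $0$ on $[0,3r_0]$. Let $\chi_1(r)$ be a smooth cutoff that equals $0$ on $[0,2r_0]$ and $1$ on $[3r_0,R]$.

Every smooth covector field along an embedded arc is the differential of a function along that arc. So there is a positive function $f$ near the arc, constant near $Z=0$, with
\[
(m-1)\,\Pi(d\log f)=\chi_1(\EE_*-\EE_0)\quad\text{at }Z(r).
\]
After multiplying $f$ by a small constant, $\xi=f/\rho$ extends to $Q$ as required in Lemma \ref{lemSmooth}. By (R1), in the cone with $A=\lambda v$ and $b=cvf$ our curve has the covector
\begin{equation}\label{eqConeE}
\EE=\EE_*+(1-\chi_1)\EE_0 .
\end{equation}

\smallskip
\emph{Step 4: the smooth example.} Let $\EE_\delta$ be the covector of the same curve in the metric of Lemma \ref{lemSmooth}. It vanishes on $[0,r_0]$ by property (2). By property (3), it converges to \eqref{eqConeE} in $C^2([r_0,R])$. Replace $B$ by $Be^u$, where
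\[
u(r,Z)=\mu(Z)\,\ell(r)\bigl(Z-Z(r)\bigr),\qquad\ell=\frac{\EE_*-\EE_\delta}{m-1},
\]
and the covector $\ell(r)$ is regarded as a linear form on $\R^k$. The function $u$ vanishes for $r\le r_0$ and near $\partial Q$, so the new metric is again of type \eqref{eqMetric}. By (R2), the covector is now exactly $\EE_*$. By \eqref{eqCE}, $\CC=\tilde h\ge h$, and $H=0$ if $h=0$.

We check the curvature. The only change is that $2u_rB_r/B+u_{rr}+u_r^2$ is added to $B_{rr}/B$. On $[r_0,R]\times Q$ we have $B_r/B\to v'/v$ uniformly as $\delta\to0$. On $[3r_0,R]$ we have $\ell\to0$ in $C^2$. On $[r_0,3r_0]$, the limit of $\ell$ and the curve $Z$ are both $O(\eps)$ in $C^2$. So the absolute value of the change is at most $C_1\eps+o(1)$ as $\delta\to0$, where $C_1$ depends only on Step 1 and on $s_0$. For small $\eps$, and then small $\delta$, this is less than $\theta$. The required curvature bound for $w$ now follows from Lemma \ref{lemSmooth}(1).

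Finally, $\T=1$ on $[0,r_0]$, and $\T\to\tau>g$ uniformly on $[r_0,R]$. Near the origin, $P_Z$ is $\R^m\times\{0\}$. Hence for small $\delta$ we have a smooth embedded constellation of the required kind.

\smallskip
\emph{Step 5: the quotient.} As $\delta\to0$, the isoperimetric quotient converges to that of $P_Z$ in the cone of Step 3. This follows by dominated convergence, because $B\le v$. In that cone, $\CC=\tilde h+O(\eps)$ by \eqref{eqCE} and \eqref{eqConeE}. By Lemma \ref{lemCone} the quotient there is
\[
\frac1{\tau(R)\,v(R)\,y_\tau(R)},
\]
where $y_\tau$ is formed with $(v,\CC)$ in place of $(w,h)$.

Now let $r_0,\theta\to0$, choosing $\eps$ each time so that $|\CC-\tilde h|\le r_0$. Let $\tau\to\tau_*$ in measure and $\tau(R)\to g(R)$. By Remark \ref{remCont}, the quotient tends to $1/(g(R)w(R)y(R))$. \qed

\subsection{Proof of Theorem \ref{thmOpt} in case (iv)}
Here the ambient space is fixed, and we create the extra area by fine spirals. For large $\nu$ let
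\[
Y(x)=m^{-1/2}(e^{i\nu x_1},\dots,e^{i\nu x_m})\in\mathbb C^m,\qquad x\in S^{m-1}.
\]
Then $|Y|=1$, and $Y$ induces the metric $(\nu^2/m)\mathsf s$. Given $Z(r)\in\mathbb C$ and $\zeta(r)\in\R$, define
\[
\Phi(r,x)=\Bigl(\sqrt{1-|Z|^2-\zeta^2}\;x,\ \zeta\,Y(x),\ Z\Bigr)\in S^{3m+1},
\]
and let $P=\{(r,\Phi(r,x))\}\subset M_w^{3m+2}$. The derivative $\partial_r\Phi$ is orthogonal to the $x$-derivatives of $\Phi$. So Lemma \ref{lemCone} applies, with
\[
\tau^{-2}=1+w^2|\partial_r\Phi|^2,\qquad b^2=w^2(1-|Z|^2+\omega^2),\qquad\omega=\zeta\sqrt{\nu^2/m-1}.
\]
Put $\Theta=F/w^m=\tau(1-|Z|^2+\omega^2)^{(m-1)/2}$. Then $\CC\ge h$ is equivalent to
\begin{equation}\label{eqG}
(\log\Theta)'\le G:=m\eta(\tau^{-2}-1)-mh\tau^{-2},
\end{equation}
and equality means $\CC=h$.

Choose small radii $0<r_0<r_1<r_2$ with $w'>0$ on $[0,r_2]$ and $w(r_2)>2w(r_1)$. Choose $\tau_1$ with $\max_{[r_0,r_2]}g<\tau_1<1$. On $[0,r_2]$ let $\sqrt{\tau^{-2}-1}$ be smooth and nondecreasing, with $\tau=1$ on $[0,r_0]$ and $\tau=\tau_1$ on a neighborhood of $[r_1,r_2]$.

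On $[0,r_1]$ put $\zeta=0$. Let $Z$ move from $0$ along a smooth curve, at the speed dictated by $\tau$. Choose the curve so that $|Z|$ is nondecreasing and equals a small constant $z_0>0$ near $r_1$. On this interval $\Theta$ is nonincreasing and $G\ge0$, so \eqref{eqG} holds. Put $\Theta_0=(1-z_0^2)^{(m-1)/2}$; we may assume $\Theta_0\ge1/2$. Then $\Theta(r_1)=\tau_1\Theta_0$.

For $r\ge r_1$ keep $|Z|=z_0$. Continue $\tau$ smoothly to $[r_2,R]$ with $g<\tau<1$, close to $\tau_*$ in measure, and with $\tau(R)$ close to $g(R)$. Define $\Theta$ by $(\log\Theta)'=\chi G$. The smooth function $\chi$ takes values in $(0,1]$ for $r>r_1$. It is chosen so that $\omega=e^{-1/(r-r_1)}$ just to the right of $r_1$, and so that $\chi=1$ from the radius where $w=w(r_2)/2$ onward. Since $G>0$ on $[r_1,r_2]$, inequality \eqref{eqG} holds on $[r_1,R]$. Moreover
\[
\Theta(r_2)\ge\tau_1\Theta_0\,2^{\,m(\tau_1^{-2}-1)}>\Theta_0 .
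\]

For the profile $\tau_*$ we have $G\ge-mh\ge0$, because $\tau_*<1$ only where $\eta>h$. So if $\tau$ is close enough to $\tau_*$, then
\[
\Theta>\max\{\Theta_0,\Theta(r_2)/2\}\quad\text{on }[r_2,R].
\]
Consequently $\Theta/\tau>\Theta_0$ on $(r_1,R]$, and $\Theta$ determines a smooth function $\omega$ that is positive there.

As $\nu\to\infty$, the corresponding $\zeta$ tends to $0$ in $C^1$, so $|\partial_r\Phi|^2=|Z'|^2+o(1)$ on $[r_1,R]$. Since $\tau<1$ on this interval, for large $\nu$ we can solve smoothly for the angular speed of $Z$ that makes the tangency exactly $\tau$. This gives the constellation.

On $[0,r_2]$ we have $\Theta\le\max\{1,\Theta(r_2)\}\le2\Theta(R)$. On $[r_2,R]$, the function $F$ is a multiple of $F_\tau$. Hence
\[
\frac1{F(R)}\int_0^R\frac F{w\tau^2}\,dr\le O(r_2^m)+y_\tau(R).
\]
Let $r_2\to0$, $\tau\to\tau_*$ in measure and $\tau(R)\to g(R)$. Lemma \ref{lemCone} and Remark \ref{remCont} complete the proof. \qed

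\begin{remark}
In both constructions $\tau(R)$ may approach any positive value in $[g(R),1]$, also when $g(R)=0$. So the factor $\T_R$ in \eqref{eqMain} is optimal as well. In particular, the quotient has no finite upper bound when $g(R)=0$.
\end{remark}

\begin{remark}
Theorem \ref{thmOpt} does not decide whether a smaller bound holds for hypersurfaces under a \emph{sectional} curvature bound when $a$ fails to be nonincreasing. This includes surfaces in $3$-manifolds with such data. It also does not cover data for which $g=1$ at some positive radius, or $h>0$ at arbitrarily small radii. The upper bound of Theorem \ref{thmMain} is valid in all these cases.
\end{remark}

\section{Mean Exit Time Bounds}\label{secExit}

Suppose that $P$ is connected and contains a point with $r>R$. The mean exit time from $D_R$ is the solution $E\in H^1_0(D_R)$ of $\Delta^PE=-1$. The next result removes the balance condition and the pole from the exit time estimate of \cite{MP}, and agrees with that estimate in the balanced case.

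\begin{theorem}
In every such $(w,g,h)$-constellation,
\[
E(x)\ge\int_{r(x)}^Rw(t)\,y(t)\,dt\qquad(x\in D_R).
\]
\end{theorem}

\begin{proof}
The function $\psi=\int_r^Rwy^\eps\,dt$ belongs to $H_0^1(D_R)$, and $\nabla\psi=-y^\eps X$. By \eqref{eqKey} and density,
\[
\int\bigl\langle\nabla\bigl(\psi-(1+K\eps)E\bigr),\nabla\varphi\bigr\rangle\le0
\]
for all nonnegative $\varphi\in H_0^1(D_R)$. Taking $\varphi=(\psi-(1+K\eps)E)_+$ gives $\psi\le(1+K\eps)E$. Now let $\eps\to0$.
\end{proof}

\end{document}
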